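# Bounds on the Prandtl number scaling of turbulent thermal convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the heat transfer $Nu$ between rigid plates directly from the Boussinesq equations, without closure. Every Leray–Hopf solution obeys an inequality linking $Nu$ to $Ra$, $Pr$, a friction Reynolds number $Re_*$ and a Kubo number $Ku$, the memory time of the near-wall heat flux in wall units. The inequality has two regimes. At low $Re_*$ it reads $Nu\lesssim[Ra\ln(2+Ku)]^{1/3}$. At large $Re_*$ it reads $Nu\lesssim Re_*Pr^{\beta}(1+Ku)^{1-3\beta}$, where $\beta=3/10$ if $Re_*$ is built on the r.m.s. shear, and $\beta=1/4$ for any moment beyond the third. With no further assumption, this shows that the relations of the Shishkina–Lohse model of the ultimate regime cannot all hold at large $Pr$. If the boundary layer follows ordinary wall scaling, we obtain $Nu\lesssim Ra^{1/3}+Ra^{1/2}Pr^{-5/8}$. This has no logarithms, and its second term improves the best known bound by a power of $Pr$. Wall scaling itself remains a hypothesis.

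## I. Motivation and objectives

There is still no agreement on how fast heat transfer decreases with the Prandtl number once the boundary layers are turbulent. To reconcile experiments in alcohols and in SF$_6$, Dubrulle [1] derived from a quasi-linear theory the laws
$$Nu=Pr^{1/2}f_1(Ra\,Pr^{-3/2}),\qquad Nu=Pr^{-1/3}f_2(Ra\,Pr^{2/3}),\tag{1}$$
at low and large Reynolds number respectively, and described the data with six fitted parameters. Kraichnan [2] had proposed $Nu\sim Ra^{1/2}Pr^{-1/4}$, up to logarithms. The recent model of Shishkina and Lohse [3] gives
$$Nu\sim Ra^{1/2}Pr^{-1/2}(\ln Ra)^{-2}.\tag{2}$$
It was designed to respect the best rigorous bound at finite $Pr$, due to Choffrut, Nobili and Otto [4]:
$$Nu\lesssim (Ra\ln Ra)^{1/3}+(Ra\ln Ra)^{1/2}Pr^{-1/2}.\tag{3}$$
Sharper results [5] concern $Pr=\infty$, where the second regime is absent.

A parallel dispute exists for mass transfer at a wall. An eddy diffusivity growing like $z^3$ gives $Nu\sim Re_*Pr^{1/3}$ [6], which is the scaling behind the second term of (3). The $z^4$ law of Landau and Levich [7] gives $Re_*Pr^{1/4}$, as does the linear theory of Sirkar and Hanratty [8]. The measured exponent is close to $0.296$ [9]. The value $1/4$ also arises for prescribed smooth random flows [10], and has been proved for a class of white-in-time flows [11].

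These arguments do not apply as they stand to convection. The temperature is active, the flow is deterministic, and no smoothness in wall units is known. Our purpose is to find how much of the Landau–Levich reduction follows from the full equations.

## II. The lagged-flux method in short: definitions, result, limitations

We work in two or three dimensions, with $0<z<1$, arbitrary horizontal periods and $Ra,Pr\ge1$. In units of the gap and the thermal diffusivity, $u=(u_h,w)$ and $T$ obey
$$Pr^{-1}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=Ra\,Te_z,\qquad\nabla\cdot u=0,\qquad\partial_tT+u\cdot\nabla T=\Delta T.\tag{4}$$
The velocity vanishes on both plates, and $T=1,0$ at $z=0,1$. We consider any Leray–Hopf solution with $0\le T\le1$.

Brackets denote horizontal and long-time averages. Time limits are taken along a fixed ultrafilter, so they always exist. For any smooth weight $g(z)$ of unit integral, we have the standard relations (see [4])
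$$Nu=\Big\langle\int g\,(wT-\partial_zT)\,dz\Big\rangle,\qquad\Big\langle\int_0^1|\nabla u|^2dz\Big\rangle\le Ra\,(Nu-1).\tag{5}$$

Fix $p\ge2$ with $p\ne3$. We define the shear and the friction Reynolds number by
$$\|f\|_{r,h}=\Big\langle\frac1h\int_0^h|f|^r\,dz\Big\rangle^{1/r},\qquad S=\sup_{0<h\le1}\|\nabla u\|_{p,h},\qquad Re_*=\sqrt{S/Pr}.\tag{6}$$
For $p=2$, $S^2$ is at most the peak of the mean dissipation profile. We may suppose $S<\infty$ and $Nu$ larger than a fixed constant, since the result below is otherwise trivial.

Let $\delta=4/Nu$. Take $g=30z^2(\delta-z)^2/\delta^5$ on $(0,\delta)$ and zero elsewhere. The lagged flux is
$$J(\tau)=\Big\langle\int g\,\bar w_\tau\,T\,dz\Big\rangle,\qquad\bar w_\tau(t)=\frac1\tau\int_0^\tau w(t+t')\,dt'.\tag{7}$$
The conductive part of (5) is at most $\max g<Nu/2$, so $J(0)\ge Nu/2$. The memory time and the Kubo number are
$$t_c=\inf\{\tau>0:\ J(\tau)\le J(0)/2\},\qquad Ku=S\min(t_c,\delta^2).\tag{8}$$
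In a quasi-linear theory $t_c$ would be the correlation time of $w$. Here it is defined for every solution, and is infinite for a steady one.

**Main result.** *Let $\alpha=\min(1,\,2p/3-1)$. Every such solution satisfies*
$$Nu^3\lesssim Ra\ln(2+Ku)+Pr\,Re_*^3\,\min\Big\{1,\Big[\frac{(1+Ku)Re_*}{Nu}\Big]^{\alpha}\Big\}.\tag{9}$$
*In particular,*
$$Nu\lesssim[Ra\ln(2+Ku)]^{1/3}+Re_*Pr^{\beta}(1+Ku)^{1-3\beta},\qquad\beta=\frac1{3+\alpha}=\max\Big(\frac14,\frac3{6+2p}\Big).\tag{10}$$
*The constants depend only on $p$.*

The use of a time lag goes back to Taylor [12]. The flux can be halved within $t_c$ only if the flow rearranges the temperature that quickly, which is difficult deep in the viscous sublayer. Quantifying this requires horizontal derivatives of $w$ that $S$ does not control. We obtain them from the momentum equation, using $|T|\le1$ for the buoyancy, as in [5], and band-limited Stokes estimates, as in [4].

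The limitation is that (9) contains two properties of the flow, $Re_*$ and $Ku$. We do not improve (3) for all solutions in terms of $Ra$ and $Pr$ alone, and we prove no lower bound.

## III. Application to large Prandtl number convection

### A. Stokes response

Let $P_q$, with $q\in2^{\mathbb Z}/\delta$, be the usual smooth projections on horizontal wavenumbers $q/2\le k\le2q$, and write $f_q=P_qf$. On such fields, in every $L^r$ with $1\le r\le\infty$, a smooth multiplier homogeneous of degree $j$ has norm $\lesssim q^j$. The multiplier $e^{-k^2s}$ has norm $\lesssim e^{-cq^2s}$ [13]. Periodizing the kernels makes these bounds independent of the periods. The constant $c>0$ may decrease from line to line.

Let $v$ be divergence free, vanish on the plates and at $t=0$, and solve
$$Pr^{-1}\partial_tv-\Delta v+\nabla\Pi=f,$$
with $f$ in the band $q$. We show that, for $q$ above an absolute constant $q_0$,
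$$\|\nabla v(z)\|_r\lesssim F(z):=\int_0^1e^{-cq|z-z'|}\,\|f(z')\|_r\,dz'.\tag{11}$$
The norms are taken over the horizontal variables and any interval $0<t<t_1$. This is a version, local in $z$, of the maximal regularity estimate of [4].

Take the Laplace transform in time, with variable $\lambda$, and put $\mu=(k^2+\lambda/Pr)^{1/2}$. The multiplier $e^{-\mu^2s}$ acts as $e^{-k^2s}$ followed by a time delay. Moreover,
$$e^{-\mu z}=\int_0^\infty\frac{z\,e^{-z^2/4s}}{\sqrt{4\pi s^3}}\,e^{-\mu^2s}ds,\qquad\frac1\mu=\int_0^\infty\frac{e^{-\mu^2s}}{\sqrt{\pi s}}\,ds.$$
In operator norm, uniformly in $Pr$, we therefore have
$$e^{-\mu z},\ e^{-kz},\ kE(z)=O(e^{-cqz}),\qquad\mu^{-1}=O(q^{-1}),\tag{12}$$
where $E(z)=\int_0^ze^{-\mu(z-y)-ky}dy$. For $G(z)=e^{-\mu|z|}/2\mu$, it follows that $qG$ and $G'$ are $O(e^{-cq|z|})$.

The vertical vorticity $\zeta$ solves $(\mu^2-\partial_z^2)\zeta=(\nabla\times f)_z$ and vanishes on the plates. The method of images gives $\|\zeta\|_r+q^{-1}\|\partial_z\zeta\|_r\lesssim F$.

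The function $\eta=(k^2-\partial_z^2)v_z$ solves
$$(\mu^2-\partial_z^2)\eta=k^2f_z+\partial_z(i\mathbf k\cdot f_h).$$
Extending $f$ by zero, we can write
$$\eta=G*k^2f_z+G'*i\mathbf k\cdot f_h+c_0e^{-\mu z}+c_1e^{-\mu(1-z)}.$$
The two convolutions are $\lesssim qF$.

The no-slip conditions require $\int\eta e^{-kz}dz=\int\eta e^{-k(1-z)}dz=0$. Multiplied by $\mu+k$, the first condition reads
$$(1-e^{-\mu-k})c_0+\big(e^{-k}-e^{-\mu}+2kE(1)\big)c_1=-\int_0^1\big(Hk^2f_z-H'\,i\mathbf k\cdot f_h\big)dz,$$
where
$$H=\frac12\Big(1+\frac k\mu\Big)E+\frac{e^{-kz}-e^{-k-\mu(1-z)}}{2\mu}.$$
The second condition is its mirror image.

Since $E'=e^{-\mu z}-kE$, (12) shows that $qH$ and $H'$ are $O(e^{-cqz})$. The matrix acting on $(c_0,c_1)$ is the identity plus $O(e^{-cq})$, so a Neumann series inverts it for $q\ge q_0$. Thus $\|c_0\|_r\lesssim qF(0)$ and $\|c_1\|_r\lesssim qF(1)$, whence $\|\eta\|_r\lesssim qF$.

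Finally, $v_z=(e^{-k|z|}/2k)*\eta$, which gives
$$q\|v_z\|_r+\|\partial_zv_z\|_r+q^{-1}\|\partial_z^2v_z\|_r\lesssim F.$$
The horizontal velocity is obtained from $\partial_zv_z$ and $\zeta$ by multipliers of degree $-1$. This proves (11).

We shall use (11) in the following form, with $j=0,1,2$ and $h_q=h+1/q$:
$$\|f\|_{r,h}\le Mh^j\ \text{ for }\tfrac1q\le h\le1\quad\Longrightarrow\quad\|\nabla v\|_{r,h}\lesssim\frac Mq\,h_q^{\,j}\ \text{ for }0<h\le1.\tag{13}$$
To obtain it, cut the integral in (11) at the heights $2^ih_q$. Use Hölder's inequality if $h\le1/q$, and Young's inequality otherwise. The $i$-th piece carries a factor $e^{-c2^i}$, which absorbs the polynomial growth.

### B. Velocity near the plate

Multiplying $u$ by a cutoff in time removes the initial data. The extra force is confined to a bounded time interval and does not affect long-time averages. Write $O_r(M)$ for a field with $\|\cdot\|_{r,h}\lesssim M$.

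The buoyancy force is $O_\infty(Ra)$. Since $\|u\|_{p,h}\le hS$, the inertial force $Pr^{-1}u\cdot\nabla u$ is $O_{p/2}(S\,Re_*^2h)$. Applying (13) to each force gives
$$\nabla u_q=O_\infty\Big(\frac{Ra}q\Big)+O_{p/2}\Big(\frac{S\,Re_*^2\,h_q}{q}\Big).\tag{14}$$

For $p>3$ and $q\ge8q_0$, we can feed (14) back into the inertial force. Let $u_+=\sum_{q'\ge q/8}u_{q'}$ and $u_-=u-u_+$. Then
$$P_q(u\cdot\nabla u)=P_q(u_+\cdot\nabla u+u_-\cdot\nabla u_+).$$
For $h\ge1/q$, summing (14) shows that $\nabla u_+$ and $u_+/h$ are both
$$O_\infty(Ra/q)+O_{p/2}(S\,Re_*^2h/q).$$
The sum can be taken before the long-time limit, because all bands $q'\ge1/h$ are controlled by the same finite set of norms of the force. Hölder's inequality and (13) now give
$$\nabla u_q=O_\infty\Big(\frac{Ra}q\Big)+O_p\Big(\frac{Ra\,Re_*^2\,h_q}{q^2}\Big)+O_{p/3}\Big(\frac{S\,Re_*^4\,h_q^2}{q^2}\Big).\tag{15}$$

### C. Reynolds number

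We now prove (9). In this subsection lengths are measured in units of $\delta$ and times in units of $\delta^2$. Put
$$R=Ra\,\delta^3,\qquad\sigma=S\delta^2,\qquad\rho=Re_*\delta,\qquad K=1+Ku.$$
Then $J(0)\ge2$.

If $t_c<1$, choose $\tau\le1$ with $J(\tau)\le J(0)/2$ and $\sigma\tau\le K$. Let $\tilde T$ be the average of $T$ over the preceding time $\tau$. If $t_c\ge1$, take $\tau=1$ and $\tilde T=0$. In both cases,
$$1\le\Big\langle\int_0^1g\,w\,(T-\tilde T)\,dz\Big\rangle,\qquad\tau\le1,\qquad\sigma\tau\le K.\tag{16}$$

*Band amplitudes.* Write $w=w_L+\sum_{q_1\le q\le1}w_q$. Here $q_1$ is the first dyadic number above $8q_0\delta$, and $w_1$ collects all the bands $q\ge1$. Incompressibility and the energy bound (5) show that $w_L$ contributes at most $C\delta^2Ra^{1/2}\le CR^{1/2}$ to (16).

For the other bands, define functions of horizontal position and time by
$$A_q=\int_0^1|\partial_z^2w_q|\,dz\quad(q<1),\qquad A_1=\int_0^1|w_1|\,dz.$$
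Since $\partial_z^2w_q=-\nabla_h\cdot\partial_zu_{h,q}$, equations (6), (14) and (15) give respectively
$$\begin{aligned}A_q&=O_p(q\sigma),\\A_q&=O_\infty(R)+O_{p/2}(\sigma\rho^2/q),\\A_q&=O_\infty(R)+O_p(R\rho^2/q^2)+O_{p/3}(\sigma\rho^4/q^3)\qquad(p>3).\end{aligned}\tag{17}$$
For $A_1$, the first line is Poincaré's inequality. The other two follow by summing $\|P_qw\|\lesssim q^{-1}\|\nabla u_q\|$ over $q\ge1$, piece by piece.

*Intermittency.* Only finitely many averages remain. We may therefore work on one long time window, on which all these bounds hold up to a factor 2. The product of this window and the horizontal cell is then a probability space.

Let $f^*(s)$, $0<s<1$, denote the decreasing rearrangement on this space. We use three standard facts [14]:
$$f^*(s)\le s^{-1/r}\|f\|_r,\qquad(f_1+f_2)^*(s)\le f_1^*(s/2)+f_2^*(s/2),\qquad\langle|f_1f_2|\rangle\le\int_0^1f_1^*f_2^*\,ds.$$
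Put $n=s^{-1/2p}$. The quantity $nRe_*$ plays the role of a local friction Reynolds number, exceeded with probability $s$.

Let $m=1$ for $p<3$ and $m=3$ for $p>3$. Then (17) gives
$$A_q^*(s)\lesssim a_q:=\min(q\sigma n^2,R)+\sigma\rho n^3\min\Big\{\frac q{\rho n},\Big(\frac{\rho n}q\Big)^m\Big\}.\tag{18}$$
Indeed, the first line of (17) suffices if $q\le\rho n$ or $q\sigma n^2\le R$. Otherwise we use the second or third line.

Set $a=\sum_qa_q$. For each $s$, the same choice of line splits $\int_0^1|w|\,dz$ into finitely many pieces. We add the pieces belonging to each Lebesgue space before rearranging, and use $w_L=O_p(q_1\sigma)$. This gives
$$\Big(\int_0^1|w|\,dz\Big)^*(s)\lesssim q_1\sigma n^2+a.\tag{19}$$
The derivation uses only norms. Hence (19) survives time averaging and horizontal convolution with a kernel of bounded mass.

*Change of temperature.* Let $\tilde P_q$ be a slightly wider symmetric projection, with $\tilde P_qP_q=P_q$. For $q<1$, the band $q$ contributes to (16) the average of
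$$\int_0^1g\,w_q\,\tilde P_q(T-\tilde T)\,dz.$$
At fixed horizontal position and time, $\varphi=gw_q$ vanishes together with $\varphi'$ at both ends of the layer. Also, $|\varphi|$, $|\varphi'|$ and $\int|\varphi''|dz$ are $\lesssim A_q$.

Apply $\tilde P_q$ to the temperature equation and test it against this fixed $\varphi$, moving all vertical derivatives onto $\varphi$. Since $|T|\le1$, the integral above is $\lesssim A_q\min(1,M_q)$, where
$$M_q=\int_{t-\tau}^t\Big[1+\int_0^1\big(|\tilde P_q\nabla_h\cdot(u_hT)|+|\tilde P_q(wT)|\big)dz\Big]dt'.$$
By (6) and (19), $M_q^*\lesssim\tau(1+q\sigma n^2+a)$. The top band contributes at most $C\langle A_1\rangle$. Using $\sigma\tau\le K$, we obtain from (16)
$$1\lesssim R^{1/2}+\int_0^1\Big[\sum_qa_q\min(1,qKn^2)+a\min(1,\tau+\tau a)\Big]ds.\tag{20}$$

*Summation.* Put $y=K\rho n^3$ and
$$Z=R\ln(2Kn^2)+\sigma\rho n^3\psi(y),$$
where $\psi=\min(1,y)$ if $m=3$, and $\psi=\min\{1,\,y\ln(2+1/y)\}$ if $m=1$. Cutting the dyadic sum at $q=\rho n$ and $q=1/(Kn^2)$ shows that the first term in the bracket of (20) is $\lesssim Z$.

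For the second term, use $\min(q\sigma n^2,R)\le(q\sigma n^2R)^{1/2}$ when $q<1/(Kn^2)$. This gives
$$a\lesssim R\ln(2Kn^2)+(\sigma R/K)^{1/2}+\sigma\rho n^3.$$
The three contributions behave as follows.

- The first is at most $Z$.
- The square of the second, multiplied by $\tau$, is at most $R$.
- The third is $\lesssim Z$ if $y\ge1$. If $y<1$, its square multiplied by $\tau$ is at most $\sigma\rho n^3y\lesssim Z$.

Hence $a=a'+a''$ with $a'\lesssim Z$ and $\tau a''^2\lesssim Z$. Since $\tau\le1$,
$$a\min(1,\tau+\tau a)\le a'+\tau a''+\tau a''^2+a''(\tau a')^{1/2}\lesssim Z+Z^{1/2}.$$
By Jensen's inequality, (20) now implies $\int_0^1Z\,ds\gtrsim1$.

It remains to integrate, with $|ds|=2p\,n^{-2p-1}dn$. The first part of $Z$ gives at most $CR\ln(2K)$. The second gives
$$\frac{2p}3\,\sigma\rho\,(K\rho)^{2p/3-1}\int_{K\rho}^\infty y^{-2p/3}\,\psi(y)\,dy.$$
For $2\le p<3$, the integral converges on $(0,\infty)$. For $p>3$, we use $\psi\le y$, and the expression is $\lesssim\sigma\rho\cdot K\rho$. In both cases, $\psi\le1$ also bounds it by $C\sigma\rho$. Therefore
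$$1\lesssim R\ln(2K)+\sigma\rho\,\min\{1,(K\rho)^\alpha\}.\tag{21}$$
Since $\sigma\rho=Pr\,Re_*^3\delta^3$ and $\delta=4/Nu$, this is (9). Solving for $Nu$ according to which term dominates gives (10). ∎

### D. Dissipation

We return to the original units. To eliminate $Re_*$, we compare friction with the energy input through
$$\Lambda=\frac{Pr^2Re_*^3}{Ra\,Nu}.$$
For every solution, (10) becomes
$$Nu\lesssim[Ra\ln(2+Ku)]^{1/3}+(\Lambda Ra)^{1/2}\,Pr^{3\beta/2-1}\,(1+Ku)^{3(1-3\beta)/2}.\tag{22}$$

By *wall scaling* we mean the two conditions
$$\Lambda\lesssim1,\qquad Ku\lesssim1.\tag{23}$$
The first says that the dissipation is at least of the order of the cubed friction velocity. It is the large Reynolds number dissipation law of [1], with the friction measured by (6). A logarithmic layer would make $\Lambda$ smaller still. The second says that near-wall eddies lose their memory within a bounded number of shear times.

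These conditions are needed only when $Nu\gg Ra^{1/3}$. Under (23),
$$Nu\lesssim Ra^{1/3}+Ra^{1/2}Pr^{-5/8}\qquad(p>3),\tag{24}$$
$$Nu\lesssim Ra^{1/3}+Ra^{1/2}Pr^{-11/20}\qquad(p=2).\tag{25}$$
In (25), the mean dissipation profile is the only information used about the shear.

Read in the other direction, (22) constrains all solutions. Suppose $Nu\gtrsim(Ra/Pr)^{1/2}$ and $Nu$ is well above the first term of (22). Then $\Lambda^4(1+Ku)^3\gtrsim Pr$ for $p>3$, and $\Lambda^{10}(1+Ku)^3\gtrsim Pr$ for $p=2$. The scaling allowed by (3) thus requires a shear or a memory time that, in the units set by the dissipation, grows like a power of $Pr$.

One may prefer a memory condition on the velocity alone. Suppose that, for some fixed $M$ and all $\tau\le\delta^2$,
$$\Big\langle\int g\,|\bar w_\tau|\,dz\Big\rangle\le M\delta^2\big[Ra+S\,Re_*\,(S\tau)^{-1/2}\big].\tag{26}$$
This allows persistent buoyant plumes, and asks only that the wall eddies average out at the central-limit rate.

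If $MR\ge1/2$, then $Nu\lesssim Ra^{1/3}$. Otherwise (26) gives $Ku\le(2M\sigma\rho)^2$. When the second term of (21) dominates, we then have $\sigma\rho\gtrsim1$ and $(\sigma\rho)^{1+2\alpha}\rho^\alpha\gtrsim1$. Since $\sigma=Pr\rho^2$, this means
$$Nu\lesssim Re_*Pr^{(1+2\alpha)/(3+7\alpha)}.$$
With $\Lambda\lesssim1$, we obtain
$$Nu\lesssim[Ra\ln(2+Ra)]^{1/3}+Ra^{1/2}Pr^{-\gamma},$$
where $\gamma=11/20$ for $p>3$ and $\gamma=17/32$ for $p=2$. Both values exceed the exponent $1/2$ in (3).

### E. A scaling function

The two regimes of (24) collapse onto a single function of $X=Ra\,Pr^{-15/4}$. Using $\Lambda\lesssim1$ once more for $Re_*$, we find
$$Nu\,Pr^{-5/4}\lesssim X^{1/3}+X^{1/2},\qquad Re_*Pr^{-1}\lesssim X^{4/9}+X^{1/2}.\tag{27}$$
No exponent is fitted. The bound on $Nu$ is independent of $Pr$ for $X\lesssim1$ and decreases with $Pr$ beyond, which is the qualitative picture proposed in [1].

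The bound $Ra^{1/3}$ now holds down to $Pr\sim Ra^{4/15}$, instead of $Pr\sim Ra^{1/3}$. At the new threshold, (3) gives only $Ra^{11/30}(\ln Ra)^{1/2}$.

### F. Comparisons and consistency check

*The ultimate-regime model.* Since $Ku\le16S/Nu^2$, equation (9) with $p=2$ gives, for every solution,
$$Nu\lesssim[Ra\ln(2+S/Nu^2)]^{1/3}+Re_*Pr^{1/3}.\tag{28}$$
At large $Pr$, the model of [3] takes the dissipation to be of order $u_\tau^4/\nu$ in the sublayer, and $Pr^{1/2}u_\tau^3/z$ for $z>\nu/u_\tau$ (its Eq. (11)). In terms of its own friction Reynolds number $Re_\tau$, this gives $Re_*\lesssim Pr^{1/8}Re_\tau$.

The second term of (28) is then at most $CRe_\tau Pr^{11/24}$. The model, however, has $Nu\sim Re_\tau Pr^{1/2}/\ln Re_\tau$ (its Eq. (13)). Along $Pr=Ra^\theta$ with $0<\theta<1/3$, the first term of (28) is negligible compared with (2). These relations therefore cannot all hold asymptotically in the periodic layer, although they respect (3).

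This conclusion does not use (23). If (23) holds, the law (2) is excluded on its own along the same lines.

*The low Reynolds number law.* The relation $Re_*\sim Nu\,Pr^{-1/2}$ of [1] means $S\sim Nu^2$, and hence $Ku\lesssim1$. The second term of (10) is then $O(Nu\,Pr^{\beta-1/2})$, and can be absorbed into the left side at large $Pr$. This friction law by itself therefore implies $Nu\lesssim Ra^{1/3}$, with no logarithm.

*Sharpness.* The following checks are heuristic as far as (4) is concerned. A quasi-linear closure gives a total diffusivity $1+\chi z^4$ with $\chi\sim Pr\,Re_*^4$ [7,8]. Adding the resistances of the two plates yields
$$Nu=\Big[2\int_0^\infty\frac{dz}{1+\chi z^4}\Big]^{-1}=\frac{\sqrt2}\pi\,\chi^{1/4},$$
which saturates (10) for $p>3$.

For $p<3$, the integral leading to (21) is dominated by $y\sim1$. This corresponds to rare patches of intense shear that renew the thermal layer within one memory time. The resulting r.m.s. exponent $3/10$ lies just above the measured value $0.296$ [9]. We do not claim that it explains that measurement.

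## IV. Summary

We have proved a two-regime inequality, (9), for every Leray–Hopf solution of the Boussinesq equations between rigid plates. It replaces closure relations between $Nu$ and $Re_*$ by a consequence of the equations, and it rules out the combination of heat transfer law and dissipation profile used in [3] at large $Pr$.

For boundary layers with wall scaling, it lowers the Prandtl exponent of the rigorous bound from $-1/2$ to $-5/8$, removes the logarithms, and extends the $Ra^{1/3}$ range down to $Pr\sim Ra^{4/15}$. Whether turbulent solutions satisfy (23), and whether they attain (24), remains open. Both $\Lambda$ and $Ku$ can be evaluated from velocity and temperature records.
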